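\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\co}{\mathrm{co}_2}

\begin{document}
\title{A Short Proof of the Erd\H{o}s--Ko--Rado Theorem in $\ell_2$-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\F\subseteq\binom{[n]}k$, let $\co(\F)$ be the sum of the squared
codegrees of the $(k-1)$-subsets of $[n]$. Settling a conjecture of Brooks and
Linz, Wu and Zhang showed that every $t$-intersecting $\F$ satisfies
\[
\co(\F)\le\binom{n-t}{k-t}\bigl(t+(n-k+1)(k-t)\bigr)
\]
when $n\ge(t+1)(k-t+1)$. We give a short, self-contained proof, which includes
all cases of equality. A single averaging argument shows that a full $t$-star
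maximizes the ratio $\co(\F)/|\F|$ as soon as $n\ge2k$. It then remains to
apply the classical bound on $|\F|$, for which we also include a brief proof.
\end{abstract}

\section{Introduction}

A Tur\'an problem asks how large a hypergraph can be if it avoids some given
configurations. Size usually means the number of edges. Balogh, Clemen and
Lidick\'y \cite{BCL} proposed to measure it by the $\ell_2$-norm of the
codegrees instead.

Write $[n]=\{1,\ldots,n\}$ and let $\F\subseteq\binom{[n]}k$. The
\emph{codegree} $d(E)$ of a set $E$ counts the members of $\F$ containing $E$,
and the \emph{codegree squared sum} of $\F$ is
\[
\co(\F)=\sum_{E\in\binom{[n]}{k-1}}d(E)^2 .
\]
A family is \emph{$t$-intersecting} if any two of its members, equal or not,
have at least $t$ common elements. For a $t$-subset $T$ of $[n]$, put
\[
\mathcal S_T=\Bigl\{F\in\binom{[n]}k:T\subseteq F\Bigr\}
\qquad\text{and}\qquad
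\mathcal K_T=\binom{[n]\setminus T}{k}.
\]
The \emph{full $t$-star} $\mathcal S_T$ is always $t$-intersecting, and so is
$\mathcal K_T$ when $n=2k$.

The largest possible number of edges is given by the following theorem.
Erd\H{o}s, Ko and Rado proved it for $t=1$ and for large $n$, Frankl for
$t\ge15$, and Wilson in general.

\begin{theo}[Erd\H{o}s--Ko--Rado \cite{EKR}, Frankl \cite{Fra78}, Wilson \cite{Wil}]\label{ekr}
Let $1\le t\le k\le n$ and $n\ge(t+1)(k-t+1)$. Every $t$-intersecting family
$\F\subseteq\binom{[n]}k$ has at most $\binom{n-t}{k-t}$ members.
\end{theo}

Brooks and Linz \cite{BL} deduced the $\ell_2$-analogue for $t=1$ from
Theorem~\ref{ekr} and an inequality of Bey \cite{Bey}. They also proved it for
all $t$ when $n$ is large, and conjectured that it holds in the whole range of
Theorem~\ref{ekr}. This was confirmed by Wu and Zhang.

\begin{theo}[Wu--Zhang \cite{WZ}; equality cases as in \cite{BL,CLZ}]\label{main}
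Let $1\le t\le k\le n$ and $n\ge(t+1)(k-t+1)$. Every $t$-intersecting family
$\F\subseteq\binom{[n]}k$ satisfies
\[
\co(\F)\le\binom{n-t}{k-t}\bigl(t+(n-k+1)(k-t)\bigr).
\]
The bound is attained precisely by the families $\mathcal S_T$ and, when
$n=2k$, the families $\mathcal K_T$.
\end{theo}

{\bf Remark.} The statement in \cite{WZ} lists only the stars. For $k>t$, the
value $n=2k$ lies in the range of the theorem exactly when $t=1$ or $k=t+1$,
and in these two cases $\mathcal K_T$ has to be added. The first exception
appears in \cite{BL}, and the second was pointed out by Cao, Lu and Zhang
\cite{CLZ}.

\medskip
The difficulty in Theorem~\ref{main} lies in the number of tight paths of
length $2$,
\[
\zeta_{k-1}(\F)=\bigl|\{\{F,G\}\subseteq\F:|F\cap G|=k-1\}\bigr|.
\]
Wu and Zhang follow this quantity through the shift operation and through each
step of the generating set method of Ahlswede and Khachatrian \cite{AK}. This
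requires a case analysis of the paths gained and lost, several polynomial
inequalities, and a direct comparison of the star with a competing family.
They rely on \cite{BL} for $t=1$ and on the classification in \cite{AK} for
uniqueness. Cao, Lu and Zhang \cite{CLZ} extended the theorem to all real
exponents $p\ge2$, taking the Wu--Zhang bound on $\zeta_{k-1}$ as an input. We
are not aware of another proof that covers the whole range.

In this paper we compare $\zeta_{k-1}(\F)$ directly with $|\F|$. The resulting
inequality holds in a larger range, and its proof takes a few lines.

\begin{theo}\label{ratio}
Let $1\le t\le k$ and $n\ge2k$. Every nonempty $t$-intersecting family
$\F\subseteq\binom{[n]}k$ satisfies
\[
2\zeta_{k-1}(\F)\le(k-t)(n-k)|\F|.
\]
The bound is attained precisely by the families $\mathcal S_T$ and, when
$n=2k$, the families $\mathcal K_T$.
\end{theo}

The closest earlier result concerns the hypercube. Feder and Subi \cite{FS}
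showed that a subgraph of the cube with average degree $d$ has two vertices at
Hamming distance at least $d$. Leader and Long \cite{LL} found a geodesic of
that length in the subgraph, by using the directions in increasing order. The
transversals of $k$ disjoint pairs in $[n]$ form a cube inside $\binom{[n]}k$,
and our inequality amounts to averaging the Feder--Subi bound over these cubes,
in the spirit of Katona's circle method \cite{Kat}. We prove it directly by a
form of Friedgut's ``pedestrian'' argument (see \cite{Win}) for the
Graham--Kleitman theorem on increasing trails \cite{GK}.

Theorem~\ref{ratio} is proved in Section~\ref{sec:exchange}, and
Theorem~\ref{main} is deduced in Section~\ref{sec:main}.
Section~\ref{sec:size} contains a proof of Theorem~\ref{ekr}, and can be skipped
by a reader who takes that theorem as known. The only facts used without proof
are K\H{o}nig's matching theorem and the fact that shifting preserves the
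$t$-intersecting property.

\section{The exchange operation}\label{sec:exchange}

We first recall how the two quantities $\co$ and $\zeta_{k-1}$ are related.

\begin{lemma}[Brooks--Linz \cite{BL}]\label{identity}
For every $\F\subseteq\binom{[n]}k$ we have $\co(\F)=k|\F|+2\zeta_{k-1}(\F)$.
\end{lemma}

\begin{proof}
The left side counts the triples $(E,F,G)$ with $F,G\in\F$, $|E|=k-1$ and
$E\subseteq F\cap G$. Of these, $k|\F|$ have $F=G$ and $2\zeta_{k-1}(\F)$ have
$F\ne G$.
\end{proof}

For the rest of this section, let $n\ge2k$ and let $\F\subseteq\binom{[n]}k$ be
nonempty and $t$-intersecting. We abbreviate $(F\setminus\{x\})\cup\{y\}$ to
$F-x+y$.

A \emph{frame} is a sequence $\omega=(x_1,y_1,\ldots,x_k,y_k)$ of $2k$ distinct
elements of $[n]$ whose \emph{base} $\{x_1,\ldots,x_k\}$ belongs to $\F$. The
\emph{exchange} $\tau_i$ swaps $x_i$ and $y_i$ if the result is again a frame,
and does nothing otherwise. It is an involution, so it permutes the frames.

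Starting from a frame $\omega_0=\omega$, put $\omega_i=\tau_i(\omega_{i-1})$
for $i=1,\ldots,k$. Step $i$ \emph{succeeds} if $\omega_i\ne\omega_{i-1}$, and
\emph{fails} otherwise. Let $N(\omega)$ be the number of steps that succeed.

\begin{lemma}\label{exchange}
We have $N(\omega)\le k-t$ for every frame $\omega$, and the average of $N$
over all frames is
\[
\frac{2\zeta_{k-1}(\F)}{(n-k)|\F|}.
\]
\end{lemma}

\begin{proof}
The bases of $\omega_0$ and $\omega_k$ belong to $\F$ and have exactly
$k-N(\omega)$ common elements. Hence $N(\omega)\le k-t$.

Choose $\omega$ uniformly at random. Since the exchanges permute the frames,
each $\omega_{i-1}$ is also a uniformly random frame. Its base and its $i$-th
pair therefore form a uniformly random triple $(F,x,y)$ with $F\in\F$, $x\in F$
and $y\in[n]\setminus F$. There are $k(n-k)|\F|$ such triples, and
$2\zeta_{k-1}(\F)$ of them satisfy $F-x+y\in\F$. So each of the $k$ steps
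succeeds with probability $2\zeta_{k-1}(\F)/(k(n-k)|\F|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratio}]
The inequality is immediate from Lemma~\ref{exchange}.

Each member of $\mathcal S_T$ meets exactly $(k-t)(n-k)$ members in $k-1$
elements, so $\mathcal S_T$ attains equality. Moreover, $\mathcal S_T$ is a
maximal $t$-intersecting family: given a $k$-set $A\not\supseteq T$, add to $T$
any $k-t$ elements outside $A\cup T$ to get a member that meets $A$ in fewer
than $t$ elements. When $n=2k$, taking complements preserves intersection sizes
and turns $\mathcal S_T$ into $\mathcal K_T$, so $\mathcal K_T$ has both
properties too.

Conversely, suppose that $\F$ attains equality. By Lemma~\ref{exchange},
\begin{equation}\label{exact}
\text{exactly $t$ steps fail, whichever frame we start from.}
\end{equation}
For $F\in\F$, let $H_F$ be the bipartite graph in which $x\in F$ is joined to
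$y\in[n]\setminus F$ when $F-x+y\notin\F$. On average these graphs have
$k(n-k)-(k-t)(n-k)=t(n-k)$ edges. Fix $F$ so that $H_F$ has at least this many.

Any matching $x_1y_1,\ldots,x_my_m$ of $H_F$ extends to a frame with base $F$,
and the first $m$ steps from that frame fail. So $m\le t$ by \eqref{exact}. By
K\H{o}nig's theorem (in a bipartite graph, a largest matching and a smallest
vertex cover have the same size), some set $T$ of at most $t$ vertices meets
all edges of $H_F$. All degrees in $H_F$ are at most $n-k$. Hence $|T|=t$,
every vertex of $T$ has degree $n-k$, and no edge lies inside $T$. A vertex of
degree $n-k$ is joined to the whole opposite side, and it can lie outside $F$
only if $n=2k$. Consequently either $T\subseteq F$, or $n=2k$ and
$T\cap F=\emptyset$.

Let $G$ be any $k$-set with $G\cap T=F\cap T$, and put $j=|F\setminus G|$. In
both cases $j\le k-t$, and we can choose a frame with base $F$ in which $T$ is
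$\{x_1,\ldots,x_t\}$ or $\{y_1,\ldots,y_t\}$, and
\[
F\setminus G=\{x_{t+1},\ldots,x_{t+j}\},\qquad
G\setminus F=\{y_{t+1},\ldots,y_{t+j}\}.
\]
The first $t$ steps fail, so all the others succeed by \eqref{exact}. Then $G$
is the base of $\omega_{t+j}$, and so $G\in\F$. Thus $\F$ contains
$\mathcal S_T$ in the first case and $\mathcal K_T$ in the second. As these
families are maximal, $\F$ equals one of them.
\end{proof}

\section{The number of edges}\label{sec:size}

For completeness we now prove Theorem~\ref{ekr}. The argument is a condensed
form of the generating set argument of Ahlswede and Khachatrian \cite{AK} (see
also Filmus \cite{Fil}), with their two modifications of a family merged into
one random choice.

Recall that for $i<j$ the \emph{shift} $\Delta_{ij}$ replaces each member $A$
of a family by $A-j+i$, provided that $j\in A$, $i\notin A$ and $A-j+i$ is not
already a member. It preserves the number of members of each size, and it
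preserves the $t$-intersecting property \cite{EKR,Fra87}.

Assume that $n\ge(t+1)(k-t+1)$. For $t\le s\le n$ and $\G\subseteq2^{[s]}$, put
\[
w_s(\G)=\sum_{A\in\G}\binom{n-s}{k-|A|},
\]
where $\binom ab=0$ unless $0\le b\le a$. This is the number of sets
$F\in\binom{[n]}k$ with $F\cap[s]\in\G$. Let $M_s$ be the maximum of $w_s(\G)$
over all $t$-intersecting $\G\subseteq2^{[s]}$. A $t$-intersecting family
$\F\subseteq\binom{[n]}k$ has $|\F|=w_n(\F)\le M_n$, while
$M_t=\binom{n-t}{k-t}$. So Theorem~\ref{ekr} follows from the next lemma.

\begin{lemma}\label{descent}
We have $M_s\le M_{s-1}$ whenever $t<s\le n$.
\end{lemma}

\begin{proof}
Take a family $\G$ attaining $M_s$ with as many members as possible. After
repeated shifting, we may assume that it is fixed by all shifts. By its choice,
$\G$ is closed under taking supersets in $[s]$. Put $\G_0=\G\cap2^{[s-1]}$ and
\[
\B=\Bigl\{A\subseteq[s-1]:\ A\notin\G,\ A\cup\{s\}\in\G,\
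\binom{n-s}{k-|A|-1}>0\Bigr\}.
\]
For $A\in\B$ let $p(A)=(k-|A|)/(n-s+1)$, which lies in $(0,1]$. Grouping each
$A\in\G_0$ with $A\cup\{s\}$, we get
\[
M_s=w_{s-1}(\G_0)+\sum_{A\in\B}p(A)\binom{n-s+1}{k-|A|}.
\]
We shall find a random subfamily $\R\subseteq\B$ that is always
$t$-intersecting and contains each $A\in\B$ with probability at least $p(A)$.
This suffices. Indeed, members of $\G_0$ avoid $s$, so they meet every member
of $\B$ in at least $t$ elements. Thus $\G_0\cup\R$ is $t$-intersecting, and
$M_s\le\mathbb E\,w_{s-1}(\G_0\cup\R)\le M_{s-1}$.

Put $c=(s+t-2)/2$. Choose a real number $u\in(0,1)$ and an element $q\in[s-1]$
uniformly at random, and place $A\in\B$ in $\R$ when
\[
\begin{cases}
u<p(A), &\text{if }|A|<c,\\
q\notin A, &\text{if }|A|=c,\\
u>1-p(A), &\text{if }|A|>c.
\end{cases}
\]

Suppose that $A,B\in\B$ and $|A\cap B|<t$. Then $|A\cap B|=t-1$. Also
$A\cup B=[s-1]$, since for $x\in[s-1]\setminus(A\cup B)$ the shifted set
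$A\cup\{x\}\in\G$ would meet $B\cup\{s\}\in\G$ in only $t-1$ elements. Hence
$|A|+|B|=2c$. If $|A|=|B|=c$, then $q$ lies in $A$ or in $B$, so these sets are
not both in $\R$. Otherwise their sizes lie on opposite sides of $c$, and they
are not both in $\R$ because
\[
p(A)+p(B)=\frac{2k-s-t+2}{n-s+1}\le1 .
\]
Here we used $n\ge2(k-t+1)+(t-1)=2k-t+1$. So $\R$ is $t$-intersecting.

A set $A\in\B$ with $|A|\ne c$ is chosen with probability $p(A)$. If $|A|=c$,
then $r=s-1-c=(s-t)/2$ is a positive integer, and $A$ is chosen with
probability $r/(s-1)$. Since $r(t+1)-(s-1)=(r-1)(t-1)\ge0$, we have
$rn\ge(s-1)(k-t+1)$. Subtracting $r(s-1)$ from both sides and using $c=t+r-1$,
we get $r(n-s+1)\ge(s-1)(k-c)$. This says that $r/(s-1)\ge p(A)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

If $k=t$, a nonempty $t$-intersecting family consists of one set. It is a full
$t$-star and has $\co(\F)=t$, as required. So let $k>t$ and $\F\ne\emptyset$.
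Then
\[
n\ge(t+1)(k-t+1)=2k+(t-1)(k-t-1)\ge2k .
\]

{\em Proof of the inequality.} By Lemma~\ref{identity}, Theorem~\ref{ratio}
and Theorem~\ref{ekr},
\begin{align*}
\co(\F)=k|\F|+2\zeta_{k-1}(\F)
&\le\bigl(k+(k-t)(n-k)\bigr)|\F|\\
&\le\bigl(t+(n-k+1)(k-t)\bigr)\binom{n-t}{k-t}.
\end{align*}

{\em Proof of the equality statement.} Equality here forces equality in
Theorem~\ref{ratio}, so $\F=\mathcal S_T$, or $n=2k$ and $\F=\mathcal K_T$.
Conversely, these families attain equality in Theorem~\ref{ratio} and have
$\binom{n-t}{k-t}$ members, so they attain the bound. \qed

\section{Concluding remarks}

For $k>t$ and $n\ge(t+1)(k-t+1)$, Theorems~\ref{ekr} and \ref{ratio} also give
the generalized Tur\'an bound
\[
\zeta_{k-1}(\F)\le\frac12(k-t)(n-k)\binom{n-t}{k-t}
\]
of \cite[Theorem 1.4]{WZ}, with the same extremal families as in
Theorem~\ref{main}. This is the estimate from which the bound for exponents
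$p\ge2$ is derived in \cite{CLZ}.

The condition $n\ge2k$ in Theorem~\ref{ratio} is sharp for $k>t$. If
$2k-t\le n<2k$, then $\F=\binom{[2k-t]}k$ is $t$-intersecting and has
$2\zeta_{k-1}(\F)/|\F|=(k-t)k>(k-t)(n-k)$.

Our argument does not give the Hilton--Milner type theorems in $\ell_2$-norm,
which are due to Wu and Zhang \cite{WZ} for $t\ge2$ and to Brooks and Linz
\cite{BL2} for $t=1$. It would be interesting to know whether the exchange
operation can shorten their proofs as well.

\end{document}
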